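\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\def\Z{\mathbb{Z}}
\def\bbC{\mathbb{C}}
\def\C{\mathrm{C}}
\def\ch{\mathrm{ch}}
\def\dd{\mathrm{d}}
\def\oM{\overline{\mathcal{M}}}
\def\cW{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\sw{\mathsf{w}}
\def\CP{\mathbb{C}\mathrm{P}^1}

\begin{document}
\title[Chiodo formulas and fractional completed cycles]{Chiodo formulas and completed cycles of fractional length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
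We prove an ELSV-type formula for the Chiodo classes of $r$-th roots of $\omega_{\log}^{\otimes s}$ for all $r\geq 1$ and $s\geq 0$. Its combinatorial side is a finite weighted count of graphs, which continues the orbifold Hurwitz numbers with completed cycles to cycles of fractional length $r/s+1$. For $s\mid r$ we recover Zvonkine's $qr$-ELSV formula.

The formula belongs to a one-parameter family, in which the Chiodo class is replaced by a triple Chiodo class. For the whole family we show that the graph counts, the intersection numbers, and the expansion coefficients of the topological recursion coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chiodo classes and topological recursion}
Let $\C_{g,n}(r,s;a_1,\dots,a_n)$ be the Chiodo class, that is, the class on $\oM_{g,n}$ built from the universal $r$-th root of $\omega_{\log}^{\otimes s}(-\sum a_ix_i)$. Given positive integers $\mu_1,\dots,\mu_n$, we put throughout the paper
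\begin{equation}\label{eq:notation}
\chi=2g-2+n,\qquad |\mu|=\sum_{i=1}^n\mu_i,\qquad b=\frac{|\mu|+s\chi}{r},\qquad a_i=r-r\left\langle\frac{\mu_i}{r}\right\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the fractional part. Lewanski, Popolitov, Shadrin, and Zvonkine \cite[Theorem 4.5]{LPSZ} proved that the numbers
\begin{equation}\label{eq:chiodo-integral}
r^{\chi+b}\prod_{i=1}^n\frac{(\mu_i/r)^{\floor{\mu_i/r}}}{\floor{\mu_i/r}!}
\int_{\oM_{g,n}}\frac{\C_{g,n}(r,s;a_1,\dots,a_n)}{\prod_{i=1}^n(1-\frac{\mu_i}{r}\psi_i)}
\end{equation}
are, up to the factor $s^{\chi}$, the expansion coefficients of the topological recursion on the curve
\begin{equation}\label{eq:old-curve}
x=\log z-z^r,\qquad y=z^s,\qquad r,s\geq1.
\end{equation}
This theorem was later extended to negative $s$ \cite{Gia,BCGS}, to deformations of the curve \cite{BKL}, and to a logarithmic function $y$ \cite{ABDKS26}.

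\subsection{Hurwitz numbers}
If $s$ divides $r$, then \eqref{eq:chiodo-integral} is a Hurwitz number. It counts coverings of the sphere with profiles $\mu$ and $(s,\dots,s)$ over two points and with $b$ completed cycles of length $r/s+1$. For $r=s=1$ this is the ELSV formula \cite{ELSV}, and for $r=s$ it is the Johnson--Pandharipande--Tseng formula \cite{JPT}. The general case $s\mid r$ is Zvonkine's $qr$-ELSV formula, conjectured in this generality in \cite{KLPS} and proved in \cite{DKPS}.

It is asked in \cite[Section 1.6]{LPSZ} whether a problem of Hurwitz type stands behind the curve \eqref{eq:old-curve} for arbitrary $r$ and $s$. As far as we know, $s\mid r$ has remained the only case with an answer, cf.\ the list in \cite[Section 4.1]{ABDKS26}.

\subsection{Completed cycles of fractional length}
We remove the divisibility assumption. We prove that (see Theorem~\ref{thm:main})

\medskip\noindent
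\emph{for all $r\geq1$ and $s\geq0$ the number \eqref{eq:chiodo-integral} is equal to $h_{g;\mu}/b!$, where $h_{g;\mu}$ is a finite weighted count of graphs with $b$ ordered vertices.}
\medskip

The weights are explicit. Let $\cS(u)=(e^{u/2}-e^{-u/2})/u$. A vertex of genus $g'$ whose $k$ half-edges carry the signed weights $d_1,\dots,d_k$ contributes
\begin{equation}\label{eq:intro-vertex}
\prod_{j=1}^{l-1}(r+s-js)\cdot[u^{2g'}]\;\cS(su)^{\frac rs+1-l}\,\frac{\prod_{i=1}^k\cS(d_iu)}{\cS(u)},\qquad l=2g'-1+k.
\end{equation}
If $s\mid r$, this is a completed cycle of length $r/s+1$ that absorbs $r/s+1-l$ of the cycles of length $s$. The expression still makes sense when the length is fractional.

\subsection{Triple Chiodo classes}
We work with a deformation of \eqref{eq:old-curve} by a complex parameter $A$:
\begin{equation}\label{eq:curve}
x=\log z+\frac1A\log(1-Az^r),\qquad y=\frac{z^s(1-Az^r)}{s-A}.
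\end{equation}
We show that its correlation differentials are given by integrals of a triple Chiodo class (Theorem~\ref{thm:triple}). The theorem of \cite{LPSZ} is the case $A=0$. The ELSV-type formula holds for all $A\neq-r$. At $A=s$ the vertex weights are integrals of a $\psi$-class over twisted double ramification cycles, so the family connects completed cycles with these integrals.

\subsection{Further remarks}
For $s\nmid r$ our count is combinatorial and has signs, and we do not construct a moduli space of maps that realizes it. The signs cannot be avoided, because \eqref{eq:chiodo-integral} can be negative. The range $s\geq0$ cannot be enlarged either. See Remarks~\ref{rem:sign} and~\ref{rem:negative}.

In \cite{DKPS} the loop equations are derived from the cut-and-join equation. We go in the opposite direction and obtain the cut-and-join equation from the loop equations by the residue theorem. This uses no representation theory, which is why it applies to fractional length. It also gives a short proof of the $qr$-ELSV formula.

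Several ingredients come from earlier work. The higher loop equations are known \cite{DKPS,BDKS,ABDKSxy}; we include a proof by the vertex algebra argument familiar from \cite{BBCCN}. The computation in Section~\ref{sec:curve} follows \cite{LPSZ}, with Beta integrals as in \cite{FLZ}. Graph counts with a failing balancing condition were introduced in \cite{CMR} and extended to completed cycles in \cite{AKL,HK}. Hahn and Kramer \cite{HK} attach spectral curves to cut-and-join operators via Hamiltonian flows, and they study the topological recursion for a fixed positive leak. Our curve also comes from a Hamiltonian flow, but the Hamiltonian is a non-integer power, and infinitely many leaks of both signs occur. The cut-and-join operators of \cite{Ale} are of a different nature: they act on descendant variables and count the Euler characteristic rather than branch points.

\subsection{Plan of the paper}
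Section~\ref{sec:chiodo} introduces the triple Chiodo classes. Section~\ref{sec:TR} collects what we need about the topological recursion. In Section~\ref{sec:curve} we express the differentials of the curve \eqref{eq:curve} via intersection numbers. In Section~\ref{sec:hurwitz} we define the numbers $h_{g;\mu}$ and prove the ELSV-type formula.

\section{Triple Chiodo classes}\label{sec:chiodo}

We fix integers $r\geq1$, $s\geq0$ and a complex number $A\neq-r$, and we put
\[
N=r+A,\qquad \nu=s-A,\qquad \tau=\frac{rA}{N}.
\]

\subsection{Definition}
Let $1\leq a_1,\dots,a_n\leq r$ satisfy $\sum a_i\equiv s\chi \pmod r$. Consider the moduli space of $r$-th roots $L$ of $\omega_{\log}^{\otimes s}(-\sum a_ix_i)$, with its universal curve $\pi$ and its forgetful map $\epsilon$ to $\oM_{g,n}$. The Chern polynomial of a complex is given by $c_t(-E)=\exp\sum_{k\geq1}(-t)^k(k-1)!\,\ch_k(E)$, and $\C_{g,n}(r,s;a)=\epsilon_*c_1(-R^*\pi_*L)$, where the subscript means $t=1$. We define
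\begin{equation}\label{eq:Omega}
\Omega_{g,n}(a_1,\dots,a_n)=\epsilon_*\,\frac{c_r(-R^*\pi_*L)\;c_A(-R^*\pi_*\cO)}{c_\tau\big({-R^*\pi_*}(L\otimes\omega_{\log}^{\otimes2})\big)},
\end{equation}
where the subscripts are again values of $t$. If the congruence fails, the class is zero.

The relation $1/r+1/A-1/\tau=0$ is a Calabi--Yau condition, as in the Mari\~no--Vafa formula. For $A=0$ we get the Chiodo class with its part of degree $k$ multiplied by $r^k$.

\subsection{The sum over stable graphs}
Let $B_k(\alpha)$ be the Bernoulli polynomials. Put
\[
G_\alpha(t)=\exp\Big(-\sum_{k\geq1}\frac{B_{k+1}(\alpha)}{k(k+1)}(-t)^k\Big).
\]
Then $G_0=G_1$ and $G_\alpha(t)G_{1-\alpha}(-t)=1$. We define
\begin{equation}\label{eq:RT}
R_a(t)=\frac{G_{a/r}(rt)\,G_0(At)}{G_{a/r}(\tau t)},\qquad
T(t)=\frac{G_{s/r}(rt)\,G_0(At)}{G_{s/r+2}(\tau t)},
\end{equation}
for $0\leq a\leq r$. Note that $R_0=R_r$. For a series $T=\exp(-\sum_{k\geq1}T_kt^k)$ we write $\kappa[T]=\exp(\sum_{k\geq1}T_k\kappa_k)$.

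A \emph{weighting} of a stable graph $\Gamma$ assigns residues mod $r$ to the half-edges. The $i$-th leg gets $a_i$, the two halves of an edge get opposite residues, and the sum at a vertex $v$ is $s\chi(v)$, where $\chi(v)=2g(v)-2+n(v)$.

\begin{lemma}\label{lem:graph-sum}
The class $\Omega_{g,n}(a_1,\dots,a_n)$ is the sum, over stable graphs $\Gamma$ and their weightings, of the push-forwards from $\oM_\Gamma$ of
\[
\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\prod_{\text{vertices}}\kappa[T]\;\prod_{i=1}^nR_{a_i}(\psi_i)\prod_{\text{edges}}\frac{1-R_a(\psi')R_{r-a}(\psi'')}{\psi'+\psi''},
\]
where $a$ and $r-a$ are the residues on the edge.
\end{lemma}

\begin{proof}
Chiodo's formula \cite{Chiodo} writes $(k+1)!\,\ch_k(R^*\pi_*L)$ as the sum of a $\kappa$-term with coefficient $B_{k+1}(s/r)$, of $\psi$-terms with coefficients $-B_{k+1}(a_i/r)$, and of boundary terms with coefficients $B_{k+1}(a/r)$. For $L\otimes\omega_{\log}^{\otimes2}$ the only change is that $s/r$ becomes $s/r+2$. For $\cO$ all Bernoulli polynomials are evaluated at $0$.

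So \eqref{eq:Omega} is the push-forward of the exponential of an expression of the same shape. Such an exponential is expanded over stable graphs in \cite[Corollary 4]{JPPZ}, by an argument that does not depend on the values of the coefficients. It gives $\kappa[T]$ at the vertices, $R_{a_i}$ at the legs, and the numerator $1-R_a(\psi')/R_a(-\psi'')$ at the edges. Finally, $1/R_a(-t)=R_{r-a}(t)$.
\end{proof}

\section{Topological recursion and loop equations}\label{sec:TR}

\subsection{General background}
Let $\dd x$ be a rational $1$-form on $\CP$ whose zeros $q_j$ are simple and different from $0$ and $\infty$. Let $y$ be holomorphic near these points, with $\dd y(q_j)\neq0$, and let $\sigma$ be the local deck transformation of $x$. Put
\[
\cW_{0,1}=y\,\dd x,\qquad \cW_{0,2}=B=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2}.
\]
For $\chi>0$ the topological recursion \cite{EO} produces symmetric rational differentials $\cW_{g,n}$ with poles only at the points $q_j$ and without residues. They are characterized by the \emph{loop equations} \cite{BEO}, which say that
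\begin{gather*}
\frac{\cW_{g,n+1}(z,z_I)+\cW_{g,n+1}(\sigma z,z_I)}{\dd x(z)},\\
\frac{1}{\dd x(z)^2}\Big(\cW_{g-1,n+2}(z,\sigma z,z_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\cW_{g_1,|I_1|+1}(z,z_{I_1})\,\cW_{g_2,|I_2|+1}(\sigma z,z_{I_2})\Big)
\end{gather*}
are holomorphic at $z=q_j$ for all $g,n\geq0$. Here $I=\{1,\dots,n\}$. This fixes our sign convention: $\cW_{0,3}=-\sum_j\Res_{q_j}BBB/(\dd x\,\dd y)$.

In this convention the string and dilaton equations \cite[Section 4]{EO} read
\begin{align}
\sum_j\Res_{z=q_j}y(z)\,\cW_{g,n+1}(z,z_I)&=\sum_{i=1}^n\dd_i\Big(\frac{\cW_{g,n}(z_I)}{\dd x(z_i)}\Big),\label{eq:string}\\
\sum_j\Res_{z=q_j}\Phi(z)\,\cW_{g,n+1}(z,z_I)&=-\chi\,\cW_{g,n}(z_I),\label{eq:dilaton}
\end{align}
where $\dd\Phi=y\,\dd x$, $n\geq1$, and $(g,n)\neq(0,1)$.

\subsection{The formula}
Choose local coordinates $\zeta_j$ with $x=x(q_j)-\zeta_j^2/2$. For a germ $\alpha$ of a meromorphic $1$-form at $q_j$, let
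\[
I_j(\alpha)=\frac1{\sqrt{2\pi t}}\int\alpha\,e^{-\zeta_j^2/2t}
\]
be the formal Gaussian integral. It sends odd powers of $\zeta_j$ to zero and $\zeta_j^{2k}\dd\zeta_j$ to $(2k-1)!!\,t^k$ for $k\in\Z$. Define
\[
\theta_i(z)=\frac{(\dd z/\dd\zeta_i)(q_i)}{q_i-z},\qquad R_i^j(t)=-t\,I_j(\dd\theta_i),\qquad I_j(\dd y)=y_j\,T^{(j)}(t),
\]
where $T^{(j)}(0)=1$.

\begin{theorem}[\cite{E,DOSS}]\label{thm:DOSS}
For $\chi>0$, the differential $\cW_{g,n}$ is obtained by applying $\dd_1\cdots\dd_n$ to a sum over stable graphs $\Gamma$ with vertices labeled by the points $q_j$. Each graph contributes $1/|\Aut\Gamma|$ times the integral over $\oM_\Gamma$ of the product of the following factors:
\begin{itemize}
\item $y_j^{-\chi(v)}\kappa[T^{(j)}]$ for a vertex $v$ with label $j$;
\item $\big(\delta_{jj'}-\sum_iR_i^j(\psi')R_i^{j'}(\psi'')\big)/(\psi'+\psi'')$ for an edge between the labels $j$ and $j'$;
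\item $\sum_iR_i^j(\psi_k)\sum_{e\geq0}\psi_k^e\,\partial_x^e\theta_i(z_k)$ for the $k$-th leg, if it is attached to the label $j$.
\end{itemize}
\end{theorem}

\subsection{Higher loop equations}\label{sec:higher}
Let $X$ be a local coordinate at $z=0$, let $\hbar,p_1,p_2,\dots$ be formal variables, and put $f=\sum_{d\geq1}p_dX^{-d}/d$. Let $\xi$ be a locally defined function of $x$ with $\dd\xi/\dd x\neq0$. For $n\geq1$ put
\begin{equation}\label{eq:cumulants}
\sw_n(z_I)=\sum_{g,k\geq0}\frac{\hbar^{2g-2+n+k}}{k!}\Res_{z_1'=0}\cdots\Res_{z_k'=0}\frac{\cW_{g,n+k}(z_I,z'_1,\dots,z_k')}{\dd\xi(z_1)\cdots\dd\xi(z_n)}\prod_{i=1}^kf(z_i').
\end{equation}
All statements about such series are meant coefficientwise in $\hbar$ and $p$. Let $\sw_2^\circ=\sw_2-(\xi_1-\xi_2)^{-2}$, and let $\sw_n^\circ=\sw_n$ for $n\neq2$.

To a polynomial $M$ in a symbol $J$ and its derivatives we assign a function $\langle M\rangle(z)$. It is linear in $M$, and
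\begin{equation}\label{eq:bracket}
\langle J^{(i_1)}\cdots J^{(i_n)}\rangle=\partial_{\xi_1}^{i_1}\cdots\partial_{\xi_n}^{i_n}\sum_{I_1\sqcup\dots\sqcup I_k=I}\;\prod_{e=1}^k\sw^\circ_{|I_e|}(z_{I_e})\Big|_{z_1=\dots=z_n=z},
\end{equation}
where the sum runs over all set partitions of $I$. Define the differential polynomials $Q_l$ by
\begin{equation}\label{eq:Q}
\sum_{l\geq-1}u^{l+1}Q_l[J]=\exp\int_{\xi-u/2}^{\xi+u/2}J=\exp\Big(uJ+\frac{u^3}{24}J''+\cdots\Big).
\end{equation}

\begin{lemma}\label{lem:higher}
We have $\Res_{z=q_j}\langle Q_l[J]\rangle\,\dd\xi=0$ for all $l$ and $j$.
\end{lemma}

\begin{proof}
Shift $\xi$ so that $\xi=\zeta^2$ near $q_j$. Take two symbols $J_1$ and $J_2$, placed at $\zeta$ and $-\zeta$. Let $M$ be a differential polynomial in $J_1,J_2$, and let $z_I$ be some points away from $q_j$. Define $\langle M;z_I\rangle$ as in \eqref{eq:bracket}, by summing over the partitions of the set formed by the factors of $M$ and the points $z_i$. The double pole is subtracted only between two factors of $M$ that lie on the same sheet.

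Call $M$ \emph{regular} if all $\langle M;z_I\rangle$ are holomorphic functions of $\xi$ at $0$. The regular polynomials form a vector space stable under $D=\dd/\dd\xi$. By the loop equations, $P=J_1+J_2$ and $U=J_1J_2$ are regular.

We claim that if $M$ is regular, then so are $P^{(i)}M$ and
\[
U\circ M=J_1J_2M+\sum_{k\geq0}\frac1{k+2}\Big(J_2^{(k+2)}\frac{\partial M}{\partial J_1^{(k)}}+J_1^{(k+2)}\frac{\partial M}{\partial J_2^{(k)}}\Big).
\]
Indeed, place $\Psi\in\{P,U\}$ at a second point $\xi'=\zeta'^2$ and form $\langle\Psi(\xi')M(\xi);z_I\rangle$, with no subtraction between $\Psi$ and $M$. This function is meromorphic near $\zeta=\zeta'=0$, with possible poles along $\zeta\zeta'(\xi'-\xi)=0$.

For fixed $\zeta'\neq0$ it is a combination of brackets of $M$ with additional points. Hence it is even in $\zeta$ and has no pole along $\zeta=0$. For fixed $\zeta\neq0$ it is obtained from brackets of $\Psi$ with additional points by subtracting multiples of other such brackets, differentiating, and restricting to a diagonal. Hence it is even in $\zeta'$ and has no pole along $\zeta'=0$. So it becomes holomorphic in $(\xi,\xi')$ after multiplication by a power of $\xi'-\xi$, and all its Laurent coefficients in $\xi'-\xi$ are holomorphic in $\xi$.

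The singular part of the pairing of $J_i(\xi')$ with $J_i^{(k)}(\xi)$ is $(k+1)!\,(\xi'-\xi)^{-k-2}$. Therefore for $\Psi=P$ the coefficient of $(\xi'-\xi)^i$ is $\langle P^{(i)}M;z_I\rangle/i!$, and for $\Psi=U$ the constant term is $\langle U\circ M;z_I\rangle$. This proves the claim.

Now let $\cE_i=\exp\int_{\xi-u}^\xi J_i$ and $\nabla=D+\partial_u$. Then $\nabla\cE_i=J_i\cE_i$ and $D\cE_i=(J_i-J_i(\xi-u))\cE_i$. The definition of $U\circ M$ gives
\[
U\circ\cE_1=\Big(J_1J_2+\frac{J_2(\xi-u)-J_2+uJ_2'}{u}\Big)\cE_1.
\]
Substituting $J_2=P-J_1$ we obtain, for $i=1$ and by symmetry for $i=2$,
\[
U\circ\cE_i=-\nabla^2\cE_i+P\,\nabla\cE_i+\frac1uD\cE_i+\frac{P(\xi-u)-P+uP'}{u}\,\cE_i.
\]
Write $\cE_1+\cE_2=\sum_kK_ku^k$, so that $K_0=2$ and $K_1=P$. The coefficient of $u^k$ in the last identity expresses $(k+2)(k+1)K_{k+2}$ through $K_0,\dots,K_{k+1}$ by operations that preserve regularity. So all $K_k$ are regular.

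Applying $e^{uD/2}$, we see that $Q_l[J_1]+Q_l[J_2]$ is regular. The forms $\langle Q_l[J_1]\rangle\dd\xi$ and $\langle Q_l[J_2]\rangle\dd\xi$ are exchanged by $\sigma$, so their residues are equal. Their sum is holomorphic, so both residues vanish.
\end{proof}

\section{Computations with the spectral curve}\label{sec:curve}

From now on $\cW_{g,n}$ are the differentials of the curve \eqref{eq:curve}. Whenever they appear, we assume that $\nu\neq0$. We use the local coordinate
\[
X=e^x=z(1-Az^r)^{1/A}
\]
at $z=0$; for $A=0$ it is $ze^{-z^r}$. Define the numbers $F_{g;\mu}$ by
\begin{equation}\label{eq:expansion}
\cW_{g,n}-\delta_{(g,n),(0,1)}\frac{X_1^s\,\dd x_1}{\nu}-\delta_{(g,n),(0,2)}\frac{\dd X_1\dd X_2}{(X_1-X_2)^2}
=\dd_1\cdots\dd_n\sum_{\mu_i\geq1}F_{g;\mu}\prod_{i=1}^nX_i^{\mu_i}.
\end{equation}
Since $\nu y=X^s+O(X^{r+s})$, we have $F_{0;(\mu_1)}=0$ for $\mu_1<r+s$. As $s\geq0$, it follows that
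\begin{equation}\label{eq:positive}
F_{g;\mu}\neq0\quad\Longrightarrow\quad b>0.
\end{equation}

\subsection{Local expansions}
We have
\[
\dd x=\frac{1-Nz^r}{1-Az^r}\,\frac{\dd z}{z}.
\]
The critical points are $q_j=q_0e^{2\pi\sqrt{-1}j/r}$, $j=0,\dots,r-1$, where $q_0^r=1/N$. We take $\zeta_j=N^{1/2}\log(z/q_j)+\cdots$. Then
\begin{equation}\label{eq:theta}
\theta_j=N^{-1/2}\sum_{a=0}^{r-1}q_j^{-a}\varphi_a,\qquad\varphi_a=\frac{z^a}{1-Nz^r}.
\end{equation}

\begin{lemma}\label{lem:laplace}
With $R_a$ and $T$ as in \eqref{eq:RT}, we have
\[
I_j(\dd y)=rN^{-3/2}q_j^s\,T(t),\qquad -t\,I_j(\dd\varphi_a)=r^{-1}N^{1/2}q_j^a\,R_a(t).
\]
\end{lemma}

\begin{proof}
The leading terms follow from
\[
\frac{\dd y}{\dd\zeta_j}(q_j)=rN^{-3/2}q_j^s,\qquad\varphi_a=-\frac{N^{1/2}q_j^a}{r\zeta_j}+O(1).
\]
Divide both sides by their leading terms. The resulting series do not depend on $j$, by the $\Z/r\Z$-symmetry, and their coefficients are holomorphic in $A\in\bbC\setminus\{-r,s\}$. So we may take $j=0$, $A>0$, and $q_0>0$.

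Put $u=1/t$. On the interval $0<z<A^{-1/r}$ the function $x$ has its unique maximum at $q_0$. Hence, for a form $\alpha$ regular at $q_0$, the series $I_0(\alpha)$ is the asymptotic expansion of $\int X^u\alpha$ over this interval as $u\to\infty$, up to an exponential and a power of $u$. Integration by parts gives $I_0(\dd\varphi_a)=-uI_0(\varphi_a\dd x)$, and
\begin{align*}
\int X^u\varphi_a\,\dd x&=\int z^{u+a-1}(1-Az^r)^{\frac uA-1}\dd z
=\frac{A^{-\frac{u+a}r}}{r}\,\frac{\Gamma(\frac ur+\frac ar)\Gamma(\frac uA)}{\Gamma(\frac u\tau+\frac ar)}.
\end{align*}
Since $y=X^Az^\nu/\nu$, two integrations by parts give
\begin{align*}
\int X^u\,\dd y&=\frac{u}{u+A}\int X^{u+A}z^{\nu-1}\dd z
=\frac{u\,A^{-\frac{u+s}r}}{rA}\,\frac{\Gamma(\frac ur+\frac sr)\Gamma(\frac uA+1)}{\Gamma(\frac u\tau+\frac sr+2)}.
\end{align*}
By Stirling's formula, $\Gamma(w+\alpha)\sim\sqrt{2\pi}\,w^{w+\alpha-1/2}e^{-w}G_\alpha(1/w)$. So the two normalized series are $R_a(t)$ and $T(t)$.
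\end{proof}

\subsection{Correlation differentials in the coordinate $X$}

\begin{theorem}\label{thm:triple}
Let $A\neq-r,s$ and $\chi>0$. In the notation \eqref{eq:notation}, we have $F_{g;\mu}=0$ for $b\notin\Z$, and otherwise
\begin{multline}\label{eq:triple}
F_{g;\mu}=r^{4-4g-n}\,(r+A)^{3g-3+n+b-\sum_i\floor{\mu_i/r}}\\
\times\prod_{i=1}^n\frac{\prod_{k=1}^{\floor{\mu_i/r}}(\mu_i+kA)}{\floor{\mu_i/r}!}
\int_{\oM_{g,n}}\frac{\Omega_{g,n}(a_1,\dots,a_n)}{\prod_{i=1}^n(1-\mu_i\psi_i)}.
\end{multline}
\end{theorem}

\begin{proof}
By \eqref{eq:theta} and Lemma~\ref{lem:laplace}, we have $R_i^j=\frac1r\sum_{a=0}^{r-1}(q_j/q_i)^aR_a$. Hence the edge and leg factors of Theorem~\ref{thm:DOSS} are
\[
\frac1r\sum_{a=0}^{r-1}\Big(\frac{q_j}{q_{j'}}\Big)^a\,\frac{1-R_a(\psi')R_{r-a}(\psi'')}{\psi'+\psi''},\qquad
N^{-1/2}\sum_{c=0}^{r-1}q_j^{-c}R_{r-c}(\psi)\sum_{e\geq0}\psi^e\partial_x^e\varphi_c.
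\]
The vertex factor is $(rN^{-3/2}q_j^s)^{-\chi(v)}\kappa[T]$.

Fix the indices $c_1,\dots,c_n$ at the legs and the indices at the edges, and sum over the label of each vertex. The sum vanishes unless the indices form a weighting with $r-c_i$ at the legs, and in that case each vertex gives a factor $r$. Each edge gives $1/r$, so together they give $r^{1-h^1(\Gamma)}$. The remaining constants multiply to
\[
r^{-\chi}N^{(3\chi-n)/2}q_0^{-s\chi-\sum c_i}=r^{-\chi}N^{3g-3+n+(s\chi+\sum c_i)/r}.
\]
Comparison with Lemma~\ref{lem:graph-sum} shows that $\cW_{g,n}$ is $\dd_1\cdots\dd_n$ applied to
\[
\sum_{c_i,\,e_i}r^{4-4g-n}N^{3g-3+n+\frac{s\chi+\sum c_i}r}\int_{\oM_{g,n}}\Omega_{g,n}(r-c_1,\dots,r-c_n)\prod_{i=1}^n\psi_i^{e_i}\,\partial_x^{e_i}\varphi_{c_i}(z_i).
\]
It remains to expand $\varphi_c$. We have
\[
[X^\mu]\varphi_c=\Res_{z=0}\varphi_cX^{-\mu}\dd x=[z^{\mu-c}](1-Az^r)^{-\mu/A-1}.
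\]
This vanishes unless $\mu\equiv c\pmod r$, and then it equals $\prod_{k=1}^{\floor{\mu/r}}(\mu+kA)/\floor{\mu/r}!$. Finally, $\partial_x$ acts on $X^\mu$ as multiplication by $\mu$.
\end{proof}

\begin{remark}
For $A=0$ the right-hand side of \eqref{eq:triple} becomes \eqref{eq:chiodo-integral} after we rescale classes of degree $k$ by $r^{-k}$. Here $y=z^s/s$, which accounts for the factor $s^\chi$, and we recover \cite[Theorem 4.5]{LPSZ}.
\end{remark}

\section{Fractional completed cycles and topological recursion}\label{sec:hurwitz}

\subsection{The Hurwitz-type numbers}
Let $E(w)=(1+Aw)^{1/A}$, which is $e^w$ for $A=0$. Put
\begin{gather*}
e_d(u)=\int_{-u/2}^{u/2}E(w)^{d-A}\dd w,\qquad
\rho(u)=\frac{\big(E(u/2)E(-u/2)\big)^{(1-A)/2}}{e_1(u)},\\
m=\frac{r+s}{\nu},\qquad\gamma_0=\frac1{r+s},\qquad\gamma_l=\prod_{j=1}^{l-1}(r+s-j\nu)\quad(l\geq1).
\end{gather*}
The series $e_d=u+\cdots$ and $\rho=u^{-1}+\cdots$ are odd.

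Let $g\geq0$, $k\geq1$, and $l=2g-1+k$. For nonzero integers $d_1,\dots,d_k$ with
\begin{equation}\label{eq:leak}
r+s+d_1+\dots+d_k=sl
\end{equation}
we define the \emph{vertex weight}
\begin{equation}\label{eq:vertex}
V_g(d_1,\dots,d_k)=\gamma_l\,[u^l]\;\rho(u)\Big(\frac{e_s(u)}u\Big)^{m-l}\prod_{i=1}^ke_{d_i}(u).
\end{equation}
The coefficients of $e_s(u)/u-1$ are polynomials in $A$ divisible by $\nu$. So $V_g$ is a polynomial in $A$, and in particular it is defined at $A=s$.

A \emph{leaky graph} of type $(g;\mu)$ consists of the following data.
\begin{itemize}
\item A connected graph without loops, with linearly ordered vertices and $n\geq1$ labeled legs. The edges point from the earlier vertex to the later one, and the legs point outwards.
\item A genus at each vertex, such that the total genus is $g$.
\item A positive integer weight on each edge, and the weight $\mu_i$ on the $i$-th leg.
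\end{itemize}
At each vertex we list the incoming weights and the negatives of the outgoing weights as $d_1,\dots,d_k$, and we require \eqref{eq:leak}.

Summing \eqref{eq:leak} over the vertices shows that there are exactly $b$ vertices. The number of leaky graphs of a given type is finite, because \eqref{eq:leak} bounds the total weight that leaves any initial segment of vertices. We define
\begin{equation}\label{eq:hurwitz}
h_{g;\mu}=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{\text{edges}}(\text{weight})\prod_{\text{vertices}}V,
\end{equation}
where automorphisms permute parallel edges of equal weight. If $b$ is not a positive integer, we read $h_{g;\mu}/b!$ as zero.

For $d>0$ put $\alpha_{-d}=p_d$ and $\alpha_d=d\,\partial/\partial p_d$. The \emph{cut-and-join operator} is
\[
\widehat H=\sum_{g\geq0,\;k\geq1}\frac{\hbar^{2g-2+k}}{k!}\sum_{d_1,\dots,d_k}V_g(d_1,\dots,d_k)\,{:}\alpha_{d_1}\cdots\alpha_{d_k}{:}\,,
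\]
where the inner sum is subject to \eqref{eq:leak} and the normal ordering puts derivatives on the right.

Give $\hbar$ the degree $s/r$ and $p_d$ the degree $d/r$, and let $\mathcal D$ be the operator that multiplies a monomial by its degree. Then $\hbar^\chi p_{\mu_1}\cdots p_{\mu_n}$ has degree $b$, and $\widehat H$ has degree $1$. We write $\equiv$ for equality up to terms independent of $p$.

\begin{lemma}\label{lem:unique}
The series $\cF=\sum_{g,\,n\geq1,\,\mu}\frac{\hbar^\chi}{n!}\,\frac{h_{g;\mu}}{b!}\,p_{\mu_1}\cdots p_{\mu_n}$ satisfies
\begin{equation}\label{eq:caj}
\mathcal D\cF\equiv e^{-\cF}\,\widehat H\,e^{\cF}.
\end{equation}
It is the only solution that is a sum of monomials $\hbar^{2g-2+n}p_{\mu_1}\cdots p_{\mu_n}$ with $n\geq1$ and $b>0$.
\end{lemma}

\begin{proof}
Remove the last vertex of a leaky graph. What remains is a collection of leaky graphs with $b-1$ vertices in total, together with a shuffle of their orderings. The right-hand side of \eqref{eq:caj} lists all ways to attach the last vertex to such a collection. This proves the equation. Its part of degree $b$ expresses $b$ times the part of $\cF$ of degree $b$ through the parts of degree at most $b-1$. So uniqueness follows by induction on $rb$.
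\end{proof}

\subsection{Two special values of the parameter}

\begin{lemma}\label{lem:special}
\emph{(i)} For $A=0$ and $s\geq1$ the weight $V$ is given by \eqref{eq:intro-vertex}. If moreover $s\mid r$, then $s^{-\chi}h_{g;\mu}$ is the connected $s$-orbifold Hurwitz number with $b$ completed cycles of length $m=r/s+1$.

\emph{(ii)} For $A=s$ and $l\geq1$ we have
\[
V_g(d_1,\dots,d_k)=(r+s)^{l-1}\int_{\oM_{g,k+1}}\mathrm{DR}_g(r+s,d_1,\dots,d_k)\,\psi_1^{l-1},
\]
where $\mathrm{DR}_g$ is the double ramification cycle twisted by $\omega_{\log}^{\otimes s}$.
\end{lemma}

\begin{proof}
(i) For $A=0$ we have $e_d=u\cS(du)$ and $\rho=1/(u\cS(u))$, which gives \eqref{eq:intro-vertex}.

Now let $m$ be an integer. Up to an additive constant, the operator of the completed $m$-cycle \cite{OP,DKPS} is
\[
(m-1)!\,[u^m]\,\frac1{u\cS(u)}\sum_{k\geq1}\frac1{k!}\sum_{d_1+\dots+d_k=0}{:}\prod_{i=1}^ku\cS(d_iu)\,\alpha_{d_i}{:}\,.
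\]
The Hurwitz numbers are the connected coefficients of its powers applied to $e^{p_s/s}$. Conjugation by $e^{p_s/s}$ replaces $\alpha_s$ by $\alpha_s+1$. The terms in which the summand $1$ is chosen $m-l$ times acquire the factor $(u\cS(su))^{m-l}/(m-l)!$ and satisfy \eqref{eq:leak}. Since $(m-1)!/(m-l)!=s^{1-l}\gamma_l$, the conjugated operator is $\widehat H|_{\hbar=1/s}$ plus a constant.

(ii) By \cite[Theorem 1.1]{CSS}, the integral equals
\begin{equation}\label{eq:CSS}
[v^{2g}]\,\exp\Big((r+s)\frac{v\,\cS'(sv)}{\cS(sv)}\Big)\frac{\prod_i\cS(d_iv)}{\cS(v)\,\cS(sv)^{l+1}}.
\end{equation}
For $s=0$ the claim is immediate. For $s>0$ substitute $u=\frac2s\tanh\frac{sv}2$ in \eqref{eq:vertex}, and put $c=\cosh\frac{sv}2$. Then $E(\pm u/2)=e^{\pm v/2}c^{-1/s}$, so
\[
e_d=c^{-d/s}\,v\cS(dv),\qquad\rho=\frac{c}{v\cS(v)},\qquad\frac{\dd u}{u^{l+1}}=\frac{c^{\,l-1}\,\dd v}{(v\cS(sv))^{l+1}}.
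\]
At $A=s$ the factor $(e_s/u)^{m-l}$ becomes
\[
\exp\Big(\frac{r+s}u\int_{-u/2}^{u/2}\log E(w)\,\dd w\Big)=c^{-(r+s)/s}\exp\Big((r+s)\frac{v\,\cS'(sv)}{\cS(sv)}\Big).
\]
The powers of $c$ cancel by \eqref{eq:leak}. We are left with $\gamma_l=(r+s)^{l-1}$ times \eqref{eq:CSS}.
\end{proof}

\subsection{The cut-and-join equation}

\begin{proposition}\label{prop:caj}
Let $A\neq-r,s$. The series $\cF=\sum\frac{\hbar^\chi}{n!}F_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}$ formed by the coefficients \eqref{eq:expansion} satisfies \eqref{eq:caj}.
\end{proposition}

\begin{proof}
We construct a rational $1$-form $\Theta$ whose residues at $0$ and $\infty$ give the two sides of \eqref{eq:caj}, and whose other residues vanish.

\smallskip\noindent\emph{Step 1: the form $\Theta$.}
Choose a local branch of $z^A$. Put $\xi=X^A/A$ (or $\xi=x$ if $A=0$) and $Y=z^\nu/\nu$. Then
\[
\dd\xi=z^{A-1}(1-Nz^r)\,\dd z,\qquad Y\dd\xi=y\,\dd x.
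\]
Regard $H=z^{r+s}/(r+s)=(\nu Y)^m/(r+s)$ as a locally defined function of $Y$. Its derivatives are $H^{(l)}(Y)=\gamma_lz^{r+s-l\nu}$. In the notation of Section~\ref{sec:higher}, define
\begin{equation}\label{eq:Theta}
\Theta=\sum_{l\geq0}\hbar^{l-1}H^{(l)}(Y)\,\big\langle Q_l[J-Y/\hbar]\big\rangle\,\dd\xi.
\end{equation}
Here $Y=Y(z)$ is treated as a constant inside $Q_l$: it is subtracted from $J$, but not from the derivatives of $J$.

We have $\sw_1=Y/\hbar+O(1)$. So $\langle Q_l[J-Y/\hbar]\rangle$ is a linear combination of products of total weight $l+1$, with factors of three kinds:
\begin{itemize}
\item[(a)] $\hbar^{-1}\partial_\xi^iY$ with $i\geq2$, of weight $i+1$;
\item[(b)] a derivative of order $i$ of $B/(\dd\xi_1\dd\xi_2)-(\xi_1-\xi_2)^{-2}$ on the diagonal, of weight $i+2$;
\item[(c)] a derivative of order $i$ of any other term of some $\sw_n$ on the diagonal, of weight $i+n$. We say that such a factor has $n$ \emph{arguments}.
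\end{itemize}
Only the factors (a) contain negative powers of $\hbar$, and their weight is at least $3$. Hence \eqref{eq:Theta} converges $\hbar$-adically. Only the factors (c) depend on $p$.

We have $\partial_\xi=z^{-A}(1-Nz^r)^{-1}z\partial_z$. A factor (b) is a differential polynomial in $\partial_\xi\log\partial_\xi z$, homogeneous of the indicated weight. It follows that a factor of weight $e$ is $z^{-Ae}$ times a rational function with poles only at $0$, $\infty$, and the points $q_j$. Since $H^{(l)}\dd\xi$ is $z^{A(l+1)}$ times a rational form, the coefficients of $\Theta$ are rational $1$-forms with poles only at these points.

\smallskip\noindent\emph{Step 2: the residues at $q_j$ vanish.}
The coefficient of a given monomial in $\hbar$ and $p$ in $\Res_{q_j}\Theta$ depends only on a finite jet of $H$ at $Y(q_j)$. So we may replace $H$ by a polynomial in $Y$. Let $\widetilde H$ be its primitive with $\widetilde H(0)=0$.

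By \eqref{eq:Q}, we have $\partial_cQ_l[J-c/\hbar]=-Q_{l-1}[J-c/\hbar]/\hbar$, and $Q_{-1}=1$. Therefore
\[
\hbar^{-2}\widetilde H(c)+\sum_{l\geq0}\hbar^{l-1}H^{(l)}(c)\,Q_l[J-c/\hbar]
\]
does not depend on $c$. Comparing $c=Y$ with $c=0$, we write $\Theta$ near $q_j$ as a holomorphic form plus a combination of the forms $\langle Q_l[J]\rangle\dd\xi$ with constant coefficients. Lemma~\ref{lem:higher} gives $\Res_{q_j}\Theta=0$.

\smallskip\noindent\emph{Step 3: the residue at $\infty$.}
Consider the rational part of a factor of weight $e$ as $z\to\infty$. It is $O(z^{r+s-re})$ in case (a) and $O(z^{-re})$ in case (b). In case (c) it is $O(z^{-re-n})$, because the differentials involved are holomorphic at $\infty$ in each argument. The rational part of $H^{(l)}\dd\xi$ is $O(z^{2r+s-ls})\,\dd z/z$.

So a product with $n_a$ factors (a), and with $K$ arguments in its factors (c), contributes to $\Theta$ a term
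\[
O\big(z^{(r+s)(n_a+1-l)-K}\big)\,\frac{\dd z}z.
\]
If the product depends on $p$, then $K\geq1$, and comparing weights gives $l\geq3n_a$. If also $l\geq1$, then $l\geq n_a+1$, the exponent is negative, and there is no residue. Thus only $l=0$ contributes:
\[
\Res_\infty\Theta\equiv\hbar^{-1}\Res_\infty H\,\sw_1\,\dd\xi.
\]

A direct computation gives $\dd(y-rH)=s\,y\,\dd x$. We claim that for all $g\geq0$ and $n\geq1$
\begin{equation}\label{eq:euler}
-r\Res_{z=\infty}H(z)\,\cW_{g,n+1}(z,z_I)=\sum_{i=1}^n\dd_i\Big(\frac{\cW_{g,n}}{\dd x(z_i)}\Big)+s\chi\,\cW_{g,n}.
\end{equation}
For $(g,n)=(0,1)$ both sides equal $r\,\dd H(z_1)$. In the other cases we move the contour to the points $q_j$, which is possible because $H$ is a polynomial in $z$. There $rH=y-s\Phi$ up to a constant, and we apply \eqref{eq:string} and \eqref{eq:dilaton}.

The operator on the right-hand side of \eqref{eq:euler} annihilates the two terms subtracted in \eqref{eq:expansion}. It multiplies $F_{g;\mu}$ by $|\mu|+s\chi=rb$. By \eqref{eq:cumulants} we conclude that
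\[
-\Res_\infty\Theta\equiv\mathcal D\cF.
\]

\smallskip\noindent\emph{Step 4: the residue at $0$.}
Let $Y_0=X^\nu/\nu$, so that $Y-Y_0=Y_0\cdot O(z^r)$. We have
\[
Q_l[J-Y_0/\hbar]=\sum_{i=0}^{l+1}\frac{(Y-Y_0)^i}{\hbar^i\,i!}\,Q_{l-i}[J-Y/\hbar],
\]
and the Taylor series of $H^{(l)}$ at $Y_0$ converges $z$-adically to $H^{(l)}(Y)$. Hence replacing $Y$ by $Y_0$ in \eqref{eq:Theta} changes the expansion of $\Theta$ at $0$ only by the terms with $Q_{-1}$, which do not depend on $p$.

By \eqref{eq:cumulants} and \eqref{eq:expansion}, near $z=0$ we have
\begin{align*}
\sw_1\,\dd\xi&=\Big(\frac{X^s}{\nu\hbar}+\sum_{d>0}p_dX^{-d}+\sum_{d>0}X^d\alpha_d\cF\Big)\dd x,\\
\sw_n\prod_{i=1}^n\dd\xi_i&=\delta_{n,2}\frac{\dd X_1\dd X_2}{(X_1-X_2)^2}+\Big(\prod_{i=1}^n\sum_{d>0}X_i^d\alpha_d\Big)\cF\;\prod_{i=1}^n\dd x_i\qquad(n\geq2).
\end{align*}
Put $v=uX^{-A}$. The endpoints $\xi\pm u/2$ correspond to $X_\pm=X\,E(\pm v/2)$. The integral of $X^d\dd x$ between them is $X^de_d(v)$, and $uY_0=vX^s/\nu$. Integrating twice between the same endpoints, we also get
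\[
\frac1u\exp\frac12\iint\Big(\frac{\dd X_1\dd X_2}{(X_1-X_2)^2}-\frac{\dd\xi_1\dd\xi_2}{(\xi_1-\xi_2)^2}\Big)
=\frac{\sqrt{\partial_\xi X_+\,\partial_\xi X_-}}{X_+-X_-}=X^{-A}\rho(v).
\]
By \eqref{eq:bracket}, we have $\langle\exp\int J\rangle=\exp\sum_n\frac1{n!}\int\cdots\int\sw_n^\circ$. Altogether,
\[
\sum_{l\geq-1}u^l\big\langle Q_l[J-Y_0/\hbar]\big\rangle=X^{-A}\rho(v)\exp\Big(\frac{X^s(e_s(v)-v)}{\nu\hbar}\Big)\,\mathcal N(v),
\]
where
\[
\mathcal N(v)=e^{-\cF}\,{:}\exp\Big(\sum_{d\neq0}e_d(v)X^d\alpha_d\Big){:}\,e^{\cF}.
\]
Since $H^{(l)}(Y_0)=\gamma_lX^{r+s-l\nu}$ and $\dd\xi=X^A\dd x$, we obtain
\[
\Theta\equiv\sum_{l\geq0}\hbar^{l-1}\gamma_lX^{r+s-ls}\,[v^l]\,\rho(v)\exp\Big(\frac{X^s(e_s(v)-v)}{\nu\hbar}\Big)\mathcal N(v)\,\frac{\dd X}X.
\]
The term $1$ of $\mathcal N$ does not depend on $p$, and we drop it. After that $\rho\,\mathcal N$ is a power series in $v$. Expand the exponential, and in its $i$-th term replace $l$ by $l+i$. Each coefficient in $\hbar$, $p$, and $X$ is a finite sum, because every negative power of $\hbar$ in $\mathcal N$ comes with a factor $O(X^{r+s})$. Using $\gamma_{l+i}/(\nu^ii!)=\gamma_l\binom{m-l}i$, we sum over $i$ and get
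\[
\Theta\equiv\sum_{l\geq0}\hbar^{l-1}\gamma_lX^{r+s-ls}\,[v^l]\,\rho(v)\Big(\frac{e_s(v)}v\Big)^{m-l}\big(\mathcal N(v)-1\big)\frac{\dd X}X.
\]
By parity, a term with $k$ operators $\alpha_{d_i}$ contributes only if $l=2g-1+k$ with $g\geq0$. Taking the residue imposes \eqref{eq:leak}. Hence
\[
\Res_0\Theta\equiv e^{-\cF}\widehat He^{\cF}.
\]

The residues of $\Theta$ add up to zero, which proves \eqref{eq:caj}.
\end{proof}

\subsection{The ELSV-type formula}

\begin{theorem}\label{thm:main}
Let $r\geq1$, $s\geq0$, and $A\neq-r$.

\emph{(i)} If $A\neq s$, then the expansion coefficients \eqref{eq:expansion} of the topological recursion on the curve \eqref{eq:curve} are $F_{g;\mu}=h_{g;\mu}/b!$ for all $g\geq0$ and $n\geq1$.

\emph{(ii)} If $n\geq1$, $\chi>0$, and $b\in\Z$, then
\begin{multline*}
\frac{h_{g;\mu}}{b!}=r^{4-4g-n}\,(r+A)^{3g-3+n+b-\sum_i\floor{\mu_i/r}}\\
\times\prod_{i=1}^n\frac{\prod_{k=1}^{\floor{\mu_i/r}}(\mu_i+kA)}{\floor{\mu_i/r}!}
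\int_{\oM_{g,n}}\frac{\Omega_{g,n}(a_1,\dots,a_n)}{\prod_{i=1}^n(1-\mu_i\psi_i)}.
\end{multline*}
In particular, for $A=0$ and all $r\geq1$, $s\geq0$,
\[
\frac{h_{g;\mu}}{b!}=r^{\chi+b}\prod_{i=1}^n\frac{(\mu_i/r)^{\floor{\mu_i/r}}}{\floor{\mu_i/r}!}
\int_{\oM_{g,n}}\frac{\C_{g,n}(r,s;a_1,\dots,a_n)}{\prod_{i=1}^n(1-\frac{\mu_i}r\psi_i)}.
\]
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:caj}, the property \eqref{eq:positive}, and Lemma~\ref{lem:unique}. For $A\neq s$, part (ii) follows from (i) and Theorem~\ref{thm:triple}. Both sides of (ii) are rational in $A$ and regular at $A=s$, so the formula holds there as well.
\end{proof}

\begin{remark}
Let $A=0$ and $s\geq1$. If $r=|\mu|+s\chi$, there is a single leaky graph, and the theorem gives the closed formula
\[
\int_{\oM_{g,n}}\frac{\C_{g,n}(r,s;r-\mu_1,\dots,r-\mu_n)}{\prod_{i=1}^n(1-\frac{\mu_i}r\psi_i)}
=\frac{\prod_{j=0}^{\chi-1}(r-js)}{r^{\chi+1}}\,[u^{2g}]\,\cS(su)^{\frac{|\mu|}s}\,\frac{\prod_i\cS(\mu_iu)}{\cS(u)}.
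\]
For an example with two vertices take $r=2$, $s=3$, $g=1$, and $\mu=(1)$. There are three leaky graphs, and $h_{1;(1)}=-\frac{13}{12}+1-\frac14=-\frac13$. Chiodo's formula gives $-\frac1{48}$ for the integral, and indeed $2!\cdot2^3\cdot(-\frac1{48})=-\frac13$.
\end{remark}

\begin{remark}\label{rem:sign}
For $r=1$, $g=0$, and $\mu=(1,1,1,1)$, the number \eqref{eq:chiodo-integral} equals $4-s(s-1)/2$. It is negative for $s\geq4$. So no count with nonnegative weights can produce the numbers \eqref{eq:chiodo-integral} for all $r$ and $s$.
\end{remark}

\begin{remark}\label{rem:negative}
The formula fails for every $s<0$. Take $A=0$, $r>-s$, $g=1$, and $\mu=(-s)$. Then $b=0$, so there are no leaky graphs. However, by Chiodo's formula the integral in \eqref{eq:chiodo-integral} equals $-1/(24r)$.
\end{remark}

\end{document}
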